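# The minimax risk of geometric planted matching for arbitrary noise and dimension

Claude

*Autonomous unpublished manuscript*

### Abstract

We study the smallest expected number of mistakes, $R_n$, in matching $n$ random points of $\mathbb R^d$ to their noisy copies. Schwengber and Oliveira proved that $R_n=\Theta(n^2\sigma^d\wedge n)$ for fixed $d$, bounded continuous densities and noise with a finite $d$-th moment. We give upper and lower bounds on $R_n$ that hold for every law of the positions, every noise density, and all $n$ and $d$. The two bounds use the same two functionals of the model. They differ only by absolute constants and a smoothing in the sample size, which cannot be omitted in general.

For fixed $d$ we deduce a necessary and sufficient condition on the noise for the rate $n^2\sigma^d\wedge n$. A moment of order $d/2$ suffices and also gives the exact leading constant; no smaller order suffices. For Gaussian data with $d=\Theta(\log n)$ we find the exponent of $R_n$ at all noise levels but one. Finally, we show that least squares attains the rate $n^2\sigma^d$ exactly when the $d$-th moment is finite, with the constant conjectured by Schwengber and Oliveira.

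## 1 Introduction

Let $X_1,\dots,X_n\sim\mathcal P$ and $Z_1,\dots,Z_n\sim\mathcal Q$ be independent vectors in $\mathbb R^d$, and let $\pi^\star$ be an independent uniform permutation. In the geometric planted matching problem one observes the $X_i$ and
$$Y_j=X_{\pi^\star(j)}+\sigma Z_j,\qquad j\in[n],\tag{1.1}$$
and tries to find $\pi^\star$. The model arises in particle tracking and record linkage. We are interested in
$$R_n=\inf_{\hat\pi}\mathbb E\,d_H(\hat\pi,\pi^\star),$$
where $d_H$ counts the indices at which two permutations differ. By symmetry, $R_n$ is also the minimax risk over $\pi^\star$ [SO24, Appendix A].

Most earlier work treats Gaussian data. Kunisky and Niles-Weed [KNW22] analysed the maximum likelihood estimator (MLE). Recovery thresholds and error bounds appear in [DCK19, WWXY22, DCK23], and all-or-nothing transitions for $d\gg\log n$ in [WYFM26, YG26]. Exact recovery over finite alphabets is treated in [CMK18], thresholds for several views in [WH26], and the local structure of the posterior in [FWY26]. For independent edge weights, the sharp threshold is due to Ding, Wu, Xu and Yang [DWXY23].

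The closest work is that of Schwengber and Oliveira [SO24]. They bound $R_n$ below by $e^{-O(d)}(n^2\sigma^d\wedge n)$ under regularity assumptions. They match this order for fixed $d$ when $\mathbb E|Z|^d<\infty$, and up to $n^{o(1)}$ when $d=o(\log n)$ and the noise is sub-Gaussian. In the sub-Gaussian case the upper bound is attained by the least sum of squares estimator
$$\hat\pi_{\rm LSS}=\arg\min_\pi\sum_j|X_{\pi(j)}-Y_j|^2 .$$

We show that, without any such assumptions, the risk is governed by two mechanisms. Two points may be swapped, or a whole subpopulation may be too crowded to be matched.

### 1.1 Main results

#### 1.1.1 Arbitrary laws and dimension

Our main theorem does not use the additive form of (1.1). Suppose only that the true pairs $(X_{\pi^\star(j)},Y_j)$ are i.i.d., with a density $p(x,y)$ with respect to a product $dx\,dy$ of $\sigma$-finite measures. This covers (1.1) for every $\mathcal P$ whenever $\mathcal Q$ has a density $q$: take $dx=\mathcal P(dx)$ and $p(x,y)=\sigma^{-d}q((y-x)/\sigma)$.

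Let $(X,Y)$ and $(X',Y')$ be independent true pairs. The *swap term* is
$$s_n=\mathbb E\big[1-(1-\theta(X,Y))^{n-1}\big],\qquad \theta(x,y)=\mathbb E\left[1\wedge\frac{p(x,Y')\,p(X',y)}{p(x,y)\,p(X',Y')}\right].\tag{1.2}$$
The *crowding term* and its smoothed version are
$$\Phi(m)=\sup_{a,b\ge0}\Big\{\mathbb P\big(p(X,Y)\le m\,a(X)b(Y)\big)-\|a\|_1-\|b\|_1\Big\},\qquad \bar\Phi(m)=\int_0^\infty e^{-t}\,\Phi\big(m(1+t)^3\big)\,dt,$$
where $a$ and $b$ range over integrable functions. These quantities do not depend on the reference measures, and $\Phi$ is nondecreasing with values in $[0,1]$.

**Theorem 1.1 (Minimax risk; proof in §3 and §4).** *For every $p$, every $n\ge2$ and every $\delta\in(0,1)$,*
$$n\max\Big\{\frac{s_n}{2},\ \Phi\Big(\frac n2\Big)\Big\}\ \le\ R_n\ \le\ \frac{n}{(1-\delta)^2}\Big(\frac{s_n}{2}+2\,\bar\Phi\Big(\frac{64n}{\delta}\Big)\Big).$$

When crowding is negligible, the theorem gives $R_n\sim ns_n/2$. When $\Phi(m)\le B(m/n)^k$ for all $m\ge n$, the smoothing costs only a constant depending on $k$. In all cases,
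$$\bar\Phi(m)\le\Phi\big(m(1+T)^3\big)+e^{-T}\qquad(T\ge0).\tag{1.3}$$
So, up to a superpolynomially small error, the smoothing multiplies the sample size by at most a polylogarithmic factor. One might hope to replace $\bar\Phi$ by $\Phi$, but in this generality that is false.

**Proposition 1.2 (Smoothing is needed; proof in Appendix A).** *For every $C\ge1$ there is $c>0$ such that, for all large $n$, some $p$ has $R_n\ge cn$ and $s_n+\Phi(Cn)\le n^{-1/2}$.*

#### 1.1.2 Low dimension

Return to (1.1), with noise density $q$. Define the overlap
$$\omega(v)=\iint\min\{q(z)q(z'),\,q(z+v)q(z'-v)\}\,dz\,dz',$$
and set
$$\kappa=\int\omega(v)\,dv,\qquad F(\lambda)=\mathbb P(q(Z)\le\lambda),\qquad \Lambda=\sup_{\lambda>0}\frac{F(\lambda)^3}{\lambda}.$$

**Theorem 1.3 (Rate and constant; proof in §2.1).** *Let $\mathcal P$ have a bounded density $f$.*

1. *For all $n,d,\sigma$ we have $R_n\le C\|f\|_\infty(\kappa+\Lambda)\,n^2\sigma^d$, with $C$ absolute. Both $\kappa$ and $\Lambda$ are at most $(\int q^{2/3})^3$.*
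2. *Fix $d,f,q$. Then $R_n=\Theta(n^2\sigma^d\wedge n)$, uniformly in $n\ge2$ and $\sigma>0$, if and only if $\kappa<\infty$ and $\Lambda<\infty$.*
3. *Fix $d,f,q$ with $\kappa<\infty$ and $F(\lambda)^3=o(\lambda)$ as $\lambda\to0$. As $n\to\infty$ with $n\sigma^d\to0$,*
$$R_n\sim\tfrac12\,\kappa\,\|f\|_2^2\;n^2\sigma^d .$$
4. *The hypotheses of part 3 hold if $\mathbb E|Z|^{d/2}<\infty$. Finiteness of all moments of order below $d/2$ does not imply the rate in part 2.*

The lower bound of [SO24, Theorem 1.1] also improves directly.

**Proposition 1.4 (Explicit lower bound; proof in §3.3).** *Fix a norm and $r_0>0$. Suppose some ball of radius $r_0$ has $\mathcal P$-mass at least $\gamma$, and $\omega(v)\ge\omega_0$ for $\|v\|<r_0$. Then for all $n\ge2$,*
$$R_n\ge\frac{\gamma^2\omega_0}{8\cdot5^d}\,(n^2\sigma^d\wedge n).$$

In the notation of [SO24], $\omega_0=e^{-\beta d}$ with $\beta\ge\log2$, and their prefactor is $\gamma^2e^{-7\beta d}/32$. Their assumption on the density of $\mathcal P$ is not needed here.

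The next result concerns least squares, and allows any $\mathcal Q$.

**Theorem 1.5 (LSS error; proof in §4.3).** *Let $\mathcal P$ have a bounded density $f$. For all $n,d,\sigma$, with $C$ absolute,*
$$\mathbb E\,d_H(\hat\pi_{\rm LSS},\pi^\star)\le C^d\,\|f\|_\infty\,d^{-d/2}\,\mathbb E|Z|^d\;n^2\sigma^d .$$
*For fixed $d,f,\mathcal Q$, as $n\to\infty$ with $n\sigma^d\to0$,*
$$\frac{\mathbb E\,d_H(\hat\pi_{\rm LSS},\pi^\star)}{n^2\sigma^d}\longrightarrow\tau:=2^{-d}\rho_d\,\|f\|_2^2\;\mathbb E|Z-Z'|^d\in[0,\infty].$$

Schwengber and Oliveira proved the upper bound $\tau$ for sub-Gaussian noise and conjectured that it is sharp. They also asked which tail assumption LSS needs to attain this rate, and expected that a $d$-th moment would not be enough. Theorem 1.5 confirms the conjecture and shows that the $d$-th moment is the exact condition.

#### 1.1.3 Logarithmic dimension

**Theorem 1.6 (Gaussian exponent; proof in §2.3).** *Let $\mathcal P=\mathcal Q=\mathcal N(0,I_d)$, with $\sigma$ fixed and $d/\log n\to A\in(0,\infty)$. Put*
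$$\alpha=\operatorname{arsinh}(1/\sigma),\qquad g(u)=A\log\cosh u,\qquad G(u)=g(u)+g(\alpha-u).$$
*The function $G$ is strictly decreasing on $[0,\alpha/2]$. Let $u_*$ solve $G(u_*)=1$ in this interval, when a solution exists. Then*
$$\lim_{n\to\infty}\frac{\log R_n}{\log n}=\begin{cases}1,& G(0)\le1,\\ \max\{2-g(\alpha),\,1-g(u_*)\},& G(\alpha/2)<1<G(0),\\ 2-g(\alpha),& G(\alpha/2)>1.\end{cases}$$

The exponent $2-g(\alpha)=2-\frac A2\log(1+\sigma^{-2})$ was found for the MLE in [KNW22], within the last range. The threshold $G(0)=1$ is the mutual information threshold for almost exact recovery (see [WWXY22, WH26]). To our knowledge the middle range is new. Letting $A\to\infty$ with $g(\alpha)$ fixed turns it into the elliptic arc of [DCK23]. The rare subpopulations responsible for it also underlie a converse for exact recovery in [WH26].

### 1.2 Comparison with other estimators

The upper bound in Theorem 1.1 comes from a *floored* likelihood: we maximize $\prod_j\max\{p,\,n\,ab\}(X_{\pi(j)},Y_j)$ for suitable functions $a,b$ that depend on the law. This is still a linear assignment problem.

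If $n\|f\|_\infty\sigma^d(\int\sqrt q)^2\le\delta<1$, no floor is needed, and the ordinary MLE has risk at most $R_n/(1-\delta)^2$ (Remark 4.2). In this range, the conjecture of [SO24] that the MLE is never worse than LSS therefore holds up to the factor $(1-\delta)^{-2}$.

LSS can be far from optimal. If the noise has a density and a moment of order $d/2$ but not of order $d$, the ratio of its risk to $R_n$ tends to infinity as $n\sigma^d\to0$.

### 1.3 Organization

Section 2 evaluates Theorem 1.1 in examples, proving Theorems 1.3 and 1.6. Section 3 contains the lower bounds and Section 4 the upper bounds. Section 5 lists what remains open.

### 1.4 Notation

We write $|\cdot|$ for the Euclidean norm and $\rho_d$ for the volume of its unit ball. The vectors $Z,Z'\sim\mathcal Q$ are independent. When $\mathcal P$ has a bounded density $f$, we write $\phi$ for the density of $X-X'$. It is continuous, and $\phi\le\phi(0)=\|f\|_2^2\le\|f\|_\infty$. We often use
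$$\frac{k\theta}{1+k\theta}\le1-(1-\theta)^k\le k\theta\qquad(0\le\theta\le1,\ k\in\mathbb N).\tag{1.4}$$

## 2 Examples

### 2.1 Bounded density of initial positions

*Proof of Theorem 1.3.* Use Lebesgue reference measures, so that $p(x,y)=f(x)\sigma^{-d}q((y-x)/\sigma)$.

**The swap term.** Conditioning on $X-X'$ in (1.2) gives $\mathbb E\theta=\sigma^d\int\omega(v)\phi(\sigma v)\,dv$. Hence
$$s_n\le\kappa\|f\|_2^2\,n\sigma^d .\tag{2.1}$$
Let $\theta_M$ be the part of the expectation defining $\theta$ on which $|X'-x|\le M\sigma$. Then $\theta_M\le\|f\|_\infty\rho_dM^d\sigma^d$. As $n\to\infty$ with $n\sigma^d\to0$, (1.4) gives
$$s_n\ge(1-o(1))\,n\,\mathbb E\theta_M=(1-o(1))\,n\sigma^d\|f\|_2^2\int_{|v|\le M}\omega .$$
Letting $M\to\infty$, we obtain
$$s_n/(n\sigma^d)\to\kappa\|f\|_2^2\in(0,\infty].\tag{2.2}$$
The limit is positive because $\omega(v)\to1$ as $v\to0$, by continuity of translation in $L^1$.

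**The crowding term.** Put
$$J(\lambda)=\int_{q>\lambda}\sqrt q\ \le\ \frac12\int_\lambda^\infty F(u)u^{-3/2}\,du .$$
On the set $\{p\le mab\}$ we have $p\le\sqrt{mpab}$. Young's convolution inequality then gives
$$\mathbb P\big(p\le mab,\ q(Z)>\lambda\big)\le\sqrt{m\|f\|_\infty\sigma^d}\;J(\lambda)\sqrt{\|a\|_1\|b\|_1}.$$
By the AM–GM inequality,
$$\Phi(m)\le F(\lambda)\qquad\text{whenever}\qquad m\|f\|_\infty\sigma^dJ(\lambda)^2\le4.\tag{2.3}$$
If $\Lambda<\infty$, then $J(\lambda)\le3\Lambda^{1/3}\lambda^{-1/6}$. Choosing $\lambda^{1/3}=\frac94\Lambda^{2/3}\|f\|_\infty m\sigma^d$ yields
$$\Phi(m)\le\tfrac94\Lambda\|f\|_\infty\,m\sigma^d .\tag{2.4}$$

**Part 1.** Insert (2.1) and (2.4) in Theorem 1.1 with $\delta=1/2$. For the second assertion, $F(\lambda)\le\lambda^{1/3}\int q^{2/3}$ bounds $\Lambda$. Bounding the minimum in $\omega$ by the geometric mean and applying Young's inequality gives $\kappa\le\|\sqrt q*\sqrt q\|_2^2\le(\int q^{2/3})^3$.

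**Part 2.** Proposition 1.4 with small $r_0$ gives the lower bound for every $f$ and $q$. Part 1 and $R_n\le n$ then give sufficiency.

Conversely, suppose $R_n\le C_0n^2\sigma^d$ for all $n$ and $\sigma$. Then $\kappa<\infty$ by (2.2) and Theorem 1.1. Fix a ball $B$ of volume $V$ with $\mathcal P(B)\ge1/2$, and fix $\lambda$ with $F(\lambda)>0$. Take
$$\varepsilon=F(\lambda)/8,\qquad a=\varepsilon f,\qquad b=\varepsilon\mathbf 1_B/V,\qquad n\sigma^d=2\lambda V/\varepsilon^2,$$
and let $n\to\infty$, so that $\sigma\to0$. The event $\{p\le\frac n2ab\}$ contains $\{Y\in B,\ q(Z)\le\lambda\}$, whose probability tends to $\mathcal P(B)F(\lambda)$. Thus $\liminf\Phi(n/2)\ge F(\lambda)/4$. By Theorem 1.1,
$$F(\lambda)/4\le C_0n\sigma^d=128\,C_0\lambda V/F(\lambda)^2 .$$
Hence $\Lambda\le512\,C_0V$.

**Part 3.** The hypothesis implies $\Lambda<\infty$ and $J(\lambda)=o(\lambda^{-1/6})$. Taking $\lambda=(m\sigma^d)^3$ in (2.3) shows that $\Phi(m)=o(m\sigma^d)$ as $m\sigma^d\to0$. By (2.4) and dominated convergence, $\bar\Phi(64n/\delta)=o(n\sigma^d)$ for each fixed $\delta$. Apply Theorem 1.1 and (2.2), then let $\delta\to0$.

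**Part 4.** We can write $\kappa$ as the integral of $\min\{q(z_1)q(z_2),q(z_3)q(z_4)\}$ over $z_1+z_2=z_3+z_4$. By symmetry, it is at most four times the integral over the region where $z_3$ has the smallest norm. There we bound the minimum by $q(z_1)q(z_2)$ and integrate out $z_3$:
$$\kappa\le4\rho_d\,\mathbb E(|Z|\wedge|Z'|)^d\le4\rho_d\big(\mathbb E|Z|^{d/2}\big)^2 .$$
Also $F(\lambda)\le\mathbb P(|Z|>r)+\lambda\rho_dr^d$ and $\mathbb P(|Z|>r)=o(r^{-d/2})$. Taking $r^d=\varepsilon\lambda^{-2/3}$ with $\varepsilon$ arbitrarily small gives $F(\lambda)=o(\lambda^{1/3})$.

Finally, $q(z)\propto(1+|z|)^{-3d/2}$ has all moments of order below $d/2$. For $k\ge1$, the region $|z|,|z'|\in[2^k,2^{k+1})$, $|v|\le2^{k-1}$ has volume of order $2^{3dk}$, and on it the integrand of $\kappa$ has order $2^{-3dk}$. So $\kappa=\infty$. ∎

### 2.2 Laplace initial positions and noise

For $f(x)=q(x)=2^{-d}e^{-\|x\|_1}$ we have $(\int q^{2/3})^3=(27/4)^d$. Theorem 1.3 gives $R_n\le C(27/8)^dn^2\sigma^d$. When $d=o(\log n)$, this matches the lower bound in [SO24, §2.4] up to $n^{o(1)}$, as was anticipated there.

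### 2.3 Gaussian initial positions and noise

*Proof of Theorem 1.6.* The monotonicity of $G$ follows from strict convexity of $g$. Rescale $Y$ so that $p$ consists of $d$ independent pairs of standard Gaussians with correlation $r=\tanh\alpha$.

For $u\in(0,\alpha/2]$, let $\nu=\nu_u$ be the density of $d$ independent centered Gaussian pairs with correlation $c=\tanh(\alpha-u)$ and variances $(1-r^2)/(1-rc)$. Write $\nu_X,\nu_Y$ for its marginals. The Gaussian formula for relative entropy gives
$$D:=\mathrm{KL}(\nu\,\|\,p)=d\log\cosh u,\qquad I:=\mathrm{KL}(\nu\,\|\,\nu_X\nu_Y)=d\log\cosh(\alpha-u).$$
Thus $e^D=n^{g(u)+o(1)}$ and $e^{D+I}=n^{G(u)+o(1)}$. By the law of large numbers there is a set $E$ with $\nu(E)\to1$ on which
$$\nu/p=e^{D+o(d)},\qquad \nu/(\nu_X\nu_Y)=e^{I+o(d)} .$$

**Lower bound on $\Phi$.** We have $\mathbb P(E)=e^{-D+o(d)}$. Take $a=\mathbb P(E)\nu_X/4$ and $b=\mathbb P(E)\nu_Y/4$. Then $p/(ab)=e^{D+I+o(d)}$ on $E$. Hence
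$$G(u)<1\quad\Longrightarrow\quad\Phi(n/2)\ge\mathbb P(E)/2=n^{-g(u)+o(1)}\quad\text{for large }n.\tag{2.5}$$

**Upper bound on $\Phi$.** Put $\beta=(r-c)/(r(1-c^2))$. Since $c<r\le2c/(1+c^2)$, we have $0<\beta\le1/2$, with $\beta=1/2$ when $u=\alpha/2$. Comparing precision matrices shows that $p^{1-\beta}(\nu_X\nu_Y)^\beta$ is a constant multiple of $\nu$. Averaging logarithms under $\nu$ identifies the constant as $e^{-(1-\beta)D-\beta I}$.

For $m\le e^{D+I}$, Hölder's inequality and weighted AM–GM now give
$$\begin{aligned}\mathbb P(p\le mab)&\le m^\beta\iint p^{1-\beta}a^\beta b^\beta\le e^{-(1-2\beta)D}\,\mathbb E_\nu\big[(a/\nu_X)^\beta(b/\nu_Y)^\beta\big]\\&\le e^{-(1-2\beta)D}\|a\|_1^\beta\|b\|_1^\beta\le(1-2\beta)e^{-D}+\beta\|a\|_1+\beta\|b\|_1 .\end{aligned}$$
So $\Phi(m)\le(1-2\beta)e^{-D}$. Using (1.3) with $T=\log^2n$, for large $n$,
$$G(u)>1\quad\Longrightarrow\quad\bar\Phi(128n)\le(1-2\beta)\,n^{-g(u)+o(1)}+n^{-\log n}.\tag{2.6}$$

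**The swap term.** Consider the function $\sqrt{p(x,y)p(x',y')p(x,y')p(x',y)}$. In the variables $x_\pm=(x\pm x')/\sqrt2$ and $y_\pm=(y\pm y')/\sqrt2$, it equals $\cosh^{-d}\alpha$ times a probability density $\Xi$. Under $\Xi$, the pair $(x_+,y_+)$ has density $p$, and $x_-,y_-$ are independent $\mathcal N(0,(1-r^2)I_d)$ vectors, independent of that pair.

The $(x,y)$-marginal of $\Xi$ has variances $1-r^2/2$ and covariance $r/2$. It is therefore $\nu_{u_0}$, where $\tanh u_0=r/2$, and $u_0\le\alpha/2$. Bounding a minimum by a geometric mean gives
$$\theta\le\cosh^{-d}\alpha\cdot\nu_{u_0}/p,\qquad\text{and so}\qquad s_n\le n^{1-g(\alpha)+o(1)} .$$

Let $\ell$ be the logarithm of the ratio in (1.2). Under $\Xi$ it is a sum of $d$ i.i.d. centered variables, so it is $o(d)$ in probability. With $E$ taken at $u=u_0$,
$$\mathbb E[\theta;E]=\cosh^{-d}\alpha\cdot\mathbb E_\Xi[e^{-|\ell|/2};E]=n^{-g(\alpha)+o(1)},\qquad\sup_E\theta\le n^{g(u_0)-g(\alpha)+o(1)} .$$
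By (1.4), $s_n=n^{1-g(\alpha)+o(1)}$ whenever $1-g(\alpha)\le-g(u_0)$.

**Conclusion.** If $G(0)\le1$, let $u\downarrow0$ in (2.5). Suppose then that $G(0)>1$. The upper bounds follow from (2.6), with $u\uparrow u_*$ in the middle case and $u=\alpha/2$ in the last. The lower bounds follow from the estimate of $s_n$ and from (2.5) with $u\downarrow u_*$, provided $1-g(\alpha)\le-g(u_0)$.

It remains to treat $1-g(\alpha)>-g(u_0)$. For $0\le u\le u_0$, put $w=\tanh u\le r/2$. Then
$$\frac{\cosh^2u\,\cosh(\alpha-u)}{\cosh\alpha}=\frac{1-rw}{(1-w^2)^{3/2}}\le\frac{1-2w^2}{1-\frac32w^2}\le1,$$
that is, $G(u)+g(u)\le g(\alpha)$. At $u=u_0$ this gives $G(u_0)<1$, so we are in the middle case and $u_*<u_0$. At $u=u_*$ it gives $2-g(\alpha)\le1-g(u_*)$. Hence (2.5) alone supplies the lower bound. ∎

## 3 Lower bounds via switching and counting

The joint density of $\pi^\star$ and the data is $w(\pi)/n!$, where $w(\pi)=\prod_jp(x_{\pi(j)},y_j)$. By conditioning on any auxiliary randomness, we may assume that $\hat\pi$ is a deterministic function of the data. The next two lemmas prove the lower bound in Theorem 1.1.

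### 3.1 Swaps

**Lemma 3.1.** *For every estimator and every $j$, $\mathbb P(\hat\pi(j)\ne\pi^\star(j))\ge s_n/2$.*

*Proof.* Fix the data, and let $\mathcal E=\{\pi:\pi(j)=\hat\pi(j)\}$. The map $(\pi,k)\mapsto\pi'=\pi\circ(j\,k)$ sends $\mathcal E\times([n]\setminus\{j\})$ into $\mathcal E^c$. It is injective, because $k$ is recovered from $\pi'(k)=\hat\pi(j)$.

For $w(\pi)>0$, put $r_k(\pi)=w(\pi\circ(j\,k))/w(\pi)$. Injectivity gives
$$\sum_{\pi\in\mathcal E}w(\pi)\sum_{k\ne j}r_k(\pi)\le\sum_{\pi\notin\mathcal E}w(\pi),\qquad\text{hence}\qquad\sum_\pi w(\pi)\Big(1\wedge\sum_{k\ne j}r_k(\pi)\Big)\le2\sum_{\pi\notin\mathcal E}w(\pi).$$
Integrating over the data,
$$2\,\mathbb P(\hat\pi(j)\ne\pi^\star(j))\ge\mathbb E\Big[1\wedge\sum_{k\ne j}r_k(\pi^\star)\Big]\ge\mathbb E\Big[1-\prod_{k\ne j}\big(1-1\wedge r_k(\pi^\star)\big)\Big].$$
Given the $j$-th true pair, the variables $1\wedge r_k(\pi^\star)$ are independent with mean $\theta$. So the right side equals $s_n$. ∎

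### 3.2 Crowding

The following bound is in the spirit of the information-spectrum converse of Verdú and Han [VH94].

**Lemma 3.2.** *For every estimator, $\mathbb E\,d_H(\hat\pi,\pi^\star)\ge n\,\Phi(n/2)$.*

*Proof.* Fix $a,b$. Let $U_j$ be the value of $ab/p$ at the $j$-th true pair, and let $\mathcal C$ be the set of correctly matched indices. For $J\subset[n]$ with $|J|=k$,
$$\mathbb E\Big[\mathbf 1_{J\subset\mathcal C}\prod_{j\in J}U_j\Big]\le\frac1{n!}\sum_\pi\int\mathbf 1_{\hat\pi=\pi\text{ on }J}\prod_{j\in J}a(x_{\pi(j)})b(y_j)\prod_{j\notin J}p(x_{\pi(j)},y_j).$$
Group the permutations into $n!/k!$ classes according to their values outside $J$. Within a class, the product of the $a$, $b$ and $p$ factors is one fixed function, with integral $(\|a\|_1\|b\|_1)^k$. At most one member of the class has a nonzero indicator. The right side is therefore at most $(\|a\|_1\|b\|_1)^k/k!$.

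Summing over $J$,
$$\mathbb E\prod_{j\in\mathcal C}(1+2nU_j)\le\sum_{k\ge0}\frac{(2n^2\|a\|_1\|b\|_1)^k}{(k!)^2}\le\exp\big(\sqrt2\,n(\|a\|_1+\|b\|_1)\big).$$
Let $N$ count the correctly matched pairs with $p\le\frac n2ab$. The product is at least $5^N$. By Jensen's inequality and $\log5>\sqrt2$, we get $\mathbb EN\le n(\|a\|_1+\|b\|_1)$. Every other true pair with $p\le\frac n2ab$ is a mistake. Taking the supremum over $a,b$ proves the lemma. ∎

### 3.3 An explicit bound

*Proof of Proposition 1.4.* The volumetric covering bound partitions the ball into $N\le(1+4/\sigma)^d\le5^d(\sigma\wedge1)^{-d}$ cells, within each of which distances are less than $\sigma r_0$. Let $m_1,\dots,m_N$ be their $\mathcal P$-masses.

Let $\theta'$ be the part of the expectation defining $\theta$ on which $X'$ lies in the cell of $x$. On the $k$-th cell, $\theta'\le m_k$ and $\mathbb E[\theta';X\in\text{cell }k]\ge\omega_0m_k^2$. By (1.4) and Cauchy–Schwarz,
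$$s_n\ge\omega_0\sum_k\frac{(n-1)m_k^2}{1+(n-1)m_k}\ge\frac{\omega_0\gamma^2(n-1)}{N+n-1}\ge\frac{\omega_0\gamma^2}{4\cdot5^d}\,(n\sigma^d\wedge1).$$
Now apply Lemma 3.1. ∎

## 4 Upper bounds

The estimators in this section are equivariant under relabelling, so we take $\pi^\star=\mathrm{Id}$.

### 4.1 The floored likelihood

Given strictly positive integrable functions $a(x)$ and $b(y)$, define
$$h=\max\Big\{0,\log\frac{p}{nab}\Big\},\qquad\mu=pe^{-h/2}=\min\{p,\sqrt{npab}\}.$$
Let $\hat\pi$ be a uniformly chosen maximizer of $\sum_jh(X_{\pi(j)},Y_j)$.

**Lemma 4.1.** *Let $\delta=\eta^2\in(0,1)$. Suppose that $\int\mu\,dy\le\eta\,a$ and $\int\mu\,dx\le\eta\,b$ almost everywhere. Then*
$$\mathbb E\,d_H(\hat\pi,\pi^\star)\le\frac{n}{(1-\delta)^2}\Big(\frac{s_n}2+\|\mu\|_1\Big).$$

The proof uses the trace formula of [CMK18] for the Bhattacharyya coefficient of a cycle. We apply it to complex kernels, which avoids the loss in the Chernoff bound.

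*Proof.* Call a pair $(X_i,Y_j)$ *heavy* if $h(X_i,Y_j)>0$. The mistakes of $\hat\pi$ form cycles $(i_1\,\dots\,i_t)$ with $t\ge2$, which use the false edges $(X_{i_{k+1}},Y_{i_k})$. Cut every cycle at each false edge that is not heavy. This partitions the mistakes into paths and uncut cycles, all of whose false edges are heavy.

**Step 1: paths.** Consider a resulting path $(i_1,\dots,i_t)$, with $t\ge1$. Turn its indices into fixed points and close up the rest of its cycle, if any. The cut edges have weight zero and any new edge has nonnegative weight. Optimality therefore gives
$$\sum_{k<t}h(X_{i_{k+1}},Y_{i_k})\ge\sum_{k\le t}h(X_{i_k},Y_{i_k}).$$
On heavy edges, $e^{h/2}=\mu/(nab)$. By Markov's inequality, a given sequence is such a path with probability at most
$$\int\prod_{k\le t}\mu(x_k,y_k)\prod_{k<t}\frac{\mu(x_{k+1},y_k)}{n\,a(x_{k+1})\,b(y_k)}\ \le\ (\delta/n)^{t-1}\|\mu\|_1 .$$
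Here we integrated $y_t,x_t,y_{t-1},\dots,x_2$ in that order, using the hypothesis each time. There are at most $n^t$ sequences, so paths contribute at most
$$n\|\mu\|_1\sum_{t\ge1}t\,\delta^{t-1}=\frac{n\|\mu\|_1}{(1-\delta)^2}$$
mistakes in expectation.

**Step 2: uncut cycles.** Put $K=\mu/\sqrt{ab}$. Then
$$K^2\le np,\qquad Ke^{h/2}=p/\sqrt{ab},\qquad Ke^{-h/2}\le n\sqrt{ab},\tag{4.1}$$
and the last inequality is an equality on heavy edges. In particular, $K$ is a Hilbert–Schmidt kernel. Schur's test, with test functions $\sqrt a$ and $\sqrt b$, gives $\|K\|_{\rm op}\le\eta$.

With indices modulo $t$, define
$$\Pi=\prod_kK(x_k,y_k)K(x_{k+1},y_k),\qquad H=\sum_k\big(h(x_{k+1},y_k)-h(x_k,y_k)\big),\qquad c_t=\int\Pi\,e^{-|H|/2}.$$
If all false edges are heavy, (4.1) gives
$$n^t\prod_kp(x_k,y_k)=\Pi\,e^{-H/2}.\tag{4.2}$$

A cycle of $\hat\pi$ must have $H\ge0$. If $H=0$, replacing it by fixed points maps the maximizers that contain it injectively to maximizers that do not. It is then chosen with conditional probability at most $1/2$. The relabelling $x_k\mapsto x_{1-k}$, $y_k\mapsto y_{-k}$ preserves $\Pi$ and changes the sign of $H$. Hence a given $t$-cycle is an uncut cycle of $\hat\pi$ with probability at most
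$$n^{-t}\int\Pi\,e^{-|H|/2}\big(\mathbf 1_{H>0}+\tfrac12\mathbf 1_{H=0}\big)=\frac{c_t}{2n^t}.$$

Let $\chi$ be the Cauchy law of scale $1/2$, so that $e^{-|H|/2}=\int e^{iuH}\chi(du)$. With $K_u=Ke^{iuh}$, Fubini's theorem gives
$$c_t=\int\operatorname{tr}\big((K_uK_u^*)^t\big)\,\chi(du).$$
Each $K_uK_u^*$ is positive semidefinite, and $\|K_u\|_{\rm op}\le\|K\|_{\rm op}\le\eta$. Therefore
$$c_t\le\delta^{t-2}c_2.\tag{4.3}$$
There are $n(n-1)\cdots(n-t+1)/t$ cycles of length $t$, each making $t$ mistakes. So uncut cycles contribute at most
$$\frac{n-1}{2n}\cdot\frac{c_2}{1-\delta}.\tag{4.4}$$

**Step 3: comparison with $s_n$.** For $t=2$ and $p(x_1,y_1)>0$, define
$$\psi(x_1,y_1)=\frac{1}{n^2p(x_1,y_1)}\iint\Pi\,e^{-|H|/2}\,dx_2\,dy_2 .$$
By (4.1),
$$\Pi e^{-H/2}\le n^2p(x_1,y_1)p(x_2,y_2),\qquad\Pi e^{H/2}\le n^2p(x_1,y_2)p(x_2,y_1).$$
Thus $0\le\psi\le\theta$, and $\mathbb E\psi=c_2/n^2$. The Fourier identity also gives the pointwise formula
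$$n^2p\,\psi=\int\overline{K_u}\cdot(K_uK_u^*K_u)\,\chi(du).$$
Using $|K_u|^2\le np$, Cauchy–Schwarz and (4.3),
$$\mathbb E\psi^2\le n^{-3}\int\|K_uK_u^*K_u\|_{\rm HS}^2\,\chi(du)=\frac{c_3}{n^3}\le\frac{\delta c_2}{n^3}.$$
By Bonferroni's inequality,
$$s_n\ge(n-1)\,\mathbb E\psi-\binom{n-1}2\mathbb E\psi^2\ge\frac{(n-1)c_2}{n^2}\Big(1-\frac\delta2\Big).$$
So (4.4) is at most $ns_n/(2(1-\delta)^2)$. Adding the contribution of paths proves the lemma. ∎

**Remark 4.2.** Suppose $n\|\sqrt p\|_{\rm op}^2\le\delta$. Steps 2 and 3 then apply to all cycles of the MLE with uniform tie-breaking. Take $K=\sqrt{np}$ and $h=\log p$ on $\{p>0\}$. Identity (4.2) holds whenever $\Pi>0$, and almost surely the MLE uses no edge with $p=0$. Its risk is thus at most $ns_n/(2(1-\delta)^2)\le R_n/(1-\delta)^2$. In model (1.1), Young's inequality gives $\|\sqrt p\|_{\rm op}^2\le\|f\|_\infty\sigma^d(\int\sqrt q)^2$.

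### 4.2 Choosing the floor

*Proof of the upper bound in Theorem 1.1.* Let $\eta=\sqrt\delta$. Fix $\varepsilon>0$ and strictly positive probability densities $a_0,b_0$. Starting from $(0,0)$, iterate
$$(a,b)\longmapsto\Big(\varepsilon a_0+\eta^{-1}\!\int\mu\,dy,\ \ \varepsilon b_0+\eta^{-1}\!\int\mu\,dx\Big),\qquad\mu=\min\{p,\sqrt{npab}\}.$$
The iterates increase, and are dominated by integrable functions because $\mu\le p$. By monotone convergence they tend to a fixed point $(a,b)$. It satisfies the hypothesis of Lemma 4.1, and
$$\|a\|_1=\|b\|_1=\varepsilon+\|\mu\|_1/\eta .$$

Put $m_t=64n(1+t)^3/\delta$ and $k_t=e^t\sqrt{n/m_t}$. Applying the definition of $\Phi(m_t)$ to the functions $k_ta$ and $k_tb$ gives
$$\mathbb P(h\le2t)=\mathbb P(p\le ne^{2t}ab)\le\Phi(m_t)+2k_t\big(\varepsilon+\|\mu\|_1/\eta\big).$$
Now
$$\|\mu\|_1=\mathbb Ee^{-h/2}=\int_0^\infty e^{-t}\,\mathbb P(h\le2t)\,dt,\qquad\int_0^\infty e^{-t}k_t\,dt=\frac\eta4 .$$
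Hence $\|\mu\|_1\le\bar\Phi(64n/\delta)+\|\mu\|_1/2+\varepsilon/2$, which means $\|\mu\|_1\le2\bar\Phi(64n/\delta)+\varepsilon$. Apply Lemma 4.1 and let $\varepsilon\to0$. ∎

### 4.3 Least sum of squares

*Proof of Theorem 1.5.* Write $e=d_H(\hat\pi_{\rm LSS},\mathrm{Id})$; below, Euler's number appears only in the product $\pi\mathrm e$.

**Step 1: augmenting pairs.** As in [KNW22, SO24], call $\{i,j\}$ *augmenting* if $\langle X_i-X_j,Y_i-Y_j\rangle\le0$. This says that $X_i-X_j$ lies in a ball of radius $\sigma|Z_i-Z_j|/2$ whose boundary contains the origin. Equality has probability zero. Every 2-cycle of LSS is augmenting, and almost surely LSS errs on at least one index of each augmenting pair.

Let $N$ be the number of augmenting pairs. Since $\phi\le\phi(0)$, we have $2\,\mathbb EN\le\tau n^2\sigma^d$.

Call an augmenting pair *$M$-bounded* if $|Z_i|,|Z_j|\le M$. Let $\tau_M$ be defined like $\tau$, with the expectation restricted to $|Z|,|Z'|\le M$. By continuity of $\phi$, the expected number of $M$-bounded pairs is $(\tau_M/2+o(1))n^2\sigma^d$.

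Given $X_1$ and the noise, the events "$\{1,k\}$ is augmenting", for $k=2,3$, are independent. Each has probability at most $\|f\|_\infty\rho_d(\sigma|Z_1-Z_k|/2)^d$. So the expected number of $M$-bounded pairs that meet another $M$-bounded pair is $O(n^3\sigma^{2d})=o(n^2\sigma^d)$. The others are disjoint, whence $\liminf\mathbb Ee/(n^2\sigma^d)\ge\tau_M/2$. If $\mathbb E|Z|^d=\infty$, then $\tau_M\to\infty$ and the theorem follows.

Assume from now on that $\mathbb E|Z|^d<\infty$. The same estimate then bounds the number of $M$-bounded pairs that meet any other augmenting pair. Let $N'$ count the augmenting pairs that meet no other. Letting $M\to\infty$,
$$(\tau-o(1))\,n^2\sigma^d\le2\,\mathbb EN'\le2\,\mathbb EN\le\tau n^2\sigma^d .\tag{4.5}$$

**Step 2: dimension one.** Here LSS matches points of equal rank, and the augmenting pairs are the inversions. An index in no inversion is matched correctly, and an index in exactly one is not. Thus $2N'\le e\le2N$, which gives both claims.

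**Step 3: longer cycles.** Let $d\ge2$, and let $L$ count the indices in cycles of LSS of length at least three. An isolated augmenting pair either is a 2-cycle of LSS or contains an index counted by $L$. Hence
$$2N'-2L\le e\le2N+L.\tag{4.6}$$

By optimality and the triangle inequality, every cycle $(i_1\,\dots\,i_t)$ of LSS satisfies
$$\sum_k|X_{i_{k+1}}-X_{i_k}|^2\le4\sigma^2\sum_k|Z_{i_k}|^2 .\tag{4.7}$$
Put
$$\xi_i=\sqrt{64\pi\mathrm e/d}\;(n\|f\|_\infty)^{1/d}\,\sigma|Z_i|,\qquad U=\frac1t\sum_k\xi_{i_k}^2 .$$
The first $t-1$ increments in (4.7) have joint density at most $\|f\|_\infty^{t-1}$. A ball of radius $R$ in $\mathbb R^m$ has volume at most $(2\pi\mathrm eR^2/m)^{m/2}$. Taking $m=d(t-1)$, we find that (4.7) has probability at most $n^{1-t}(U/4)^{m/2}$ given the noise.

If $U\le1$, then $U^{m/2}\le\sum_k(\xi_{i_k}\wedge1)^m$. So the expected number of indices in $t$-cycles of LSS with $U\le1$ is at most
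$$n\,t\,2^{1-t}\,\mathbb E(\xi_1\wedge1)^{d(t-1)} .$$
If $U>1$, then since $d\ge2$,
$$t\le2\sum_k\xi_{i_k}^2\mathbf 1_{\xi_{i_k}^2>1/2}\le2^{d/2}\sum_k\xi_{i_k}^d\mathbf 1_{\xi_{i_k}^2>1/2}.$$
The cycles of LSS are disjoint. Summing over $t\ge2$, and then over $t\ge3$, gives
$$\mathbb Ee\le(3+2^{d/2})\,n\,\mathbb E\xi_1^d,\qquad\mathbb EL\le2n\,\mathbb E(\xi_1\wedge1)^{2d}+2^{d/2}n\,\mathbb E[\xi_1^d;\ \xi_1^2>1/2].$$
The first inequality is the nonasymptotic claim. For fixed $d$ and $f$, $\xi_1^d$ is a constant times $n\sigma^d|Z_1|^d$. Dominated convergence therefore gives $\mathbb EL=o(n^2\sigma^d)$ when $n\sigma^d\to0$. Together with (4.5) and (4.6), this proves the limit. ∎

## 5 Future work

**Direction 5.1.** Theorem 1.1 does not determine $R_n$ up to absolute constants in every model, and Proposition 1.2 rules out the simplest strengthening. Find a functional that does. We expect that it must account for long alternating paths that mix many values of the likelihood.

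**Direction 5.2.** Find the limit of $R_n/n$ for fixed $d$ when $n\sigma^d$ tends to a positive constant. Our results give only its order.

**Direction 5.3.** Decide the conjecture of [SO24] comparing the MLE with LSS. Remark 4.2 gives only an approximate version, for small noise.

## Appendix A. The smoothing cannot be omitted

We use the following case of the impossibility theorem of [DWXY23] for the sparse model. Fix positive numbers $P_1,\dots,P_K$ summing to one, and positive numbers $\lambda_1,\dots,\lambda_K$. Plant a uniform perfect matching in the $n\times n$ bipartite graph. Independently, each planted edge gets label $k$ with probability $P_k$. Each other edge gets label $k$ with probability $\lambda_k/n$, and is otherwise absent. If $\sum_k\sqrt{P_k\lambda_k}>1$, there is $c>0$ such that, for large $n$, every estimator makes at least $2cn$ mistakes in expectation.

*Proof of Proposition 1.2.* Choose an integer $K\ge\sqrt{8C}$. Take $P_k\propto2^k$ and $\lambda_k=4/(K^2P_k)$, so that $\sum_k\sqrt{P_k\lambda_k}=2$. Put $\ell_k=nP_k/\lambda_k=nK^2P_k^2/4$. Summing a geometric series gives
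$$\sum_{k:\,\ell_k\le t}P_k\le\frac4K\sqrt{t/n}\qquad(t\ge0).\tag{A.1}$$

For $x,y\in[N]$, let the entries $L(x,y)$ be independent, equal to $\ell_k$ with probability $\lambda_k/n$ and to $0$ otherwise. They have mean one. With uniform reference measures, let $p=L/\bar L$, where $\bar L$ is the average entry. Fix a large $n$ and let $N\to\infty$.

**The risk.** We have $\bar L\to1$, and with probability tending to one the sample has no repeated points. The law of $\pi^\star$ and $(L(X_i,Y_j))_{i,j}$, averaged over $L$, therefore converges in total variation to that of the labelled model. In both models the posterior is proportional to the product of the matched entries. So the average of $R_n$ converges to the risk of the labelled model. Since $R_n\le n$, we get $R_n\ge cn$ with probability at least $c-o(1)$ over $L$.

**The swap term.** We have $s_n\le n\,\mathbb P(L(X,Y')L(X',Y)>0)$, and the average of this bound tends to $(\sum_k\lambda_k)^2/n$. By Markov's inequality, $s_n\le n^{-1/2}/2$ except with probability $O(n^{-1/2})$.

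**The crowding term.** By Hoeffding's inequality and a union bound over $4^N$ rectangles, with probability tending to one,
$$\mathbb P\big((X,Y)\in U\times V,\ L(X,Y)=\ell_k\big)=P_k|U||V|/N^2+o(1)$$
uniformly in $U,V\subset[N]$ and $k$.

After sorting rows by $a$ and columns by $b$, any set $\{ab\ge t\}$ is a staircase. For every fixed $J$, it is covered by $J$ disjoint rectangles with excess normalized area $O(1/J)$. Using $\bar L\le2$ and (A.1), we obtain, uniformly in $a$ and $b$,
$$\begin{aligned}\mathbb P(p\le Cn\,ab)&\le\frac1{N^2}\sum_{x,y}\ \sum_{k:\,\ell_k\le2Cn\,a(x)b(y)}P_k+o(1)\\&\le\frac{4\sqrt{2C}}K\,\|\sqrt a\|_1\|\sqrt b\|_1+o(1)\le\|a\|_1+\|b\|_1+o(1).\end{aligned}$$
Thus $\Phi(Cn)\to0$ in probability. For large $n$, and then large $N$, some realization of $L$ has all three properties. ∎
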